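\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\title[Hyperk\"ahler ambient metrics without analyticity]
{Hyperk\"ahler ambient metrics for smooth conformal structures with symplectic holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\tG}{\widetilde{\mathcal{G}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theorem}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[lem]{\it Remark}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Marugame showed that the twistor CR manifold over a real analytic conformal 3-manifold has a hyperk\"ahler ambient metric. We treat all $C^\infty$ conformal manifolds with conformal holonomy in $\Sp(p+1,q+1)$. Each has a formally unique ambient metric which is hyperk\"ahler to infinite order. We prove that this metric can be made exactly hyperk\"ahler on one side of the null cone if $p\ge1$ and on the other side if $q\ge1$, and that neither condition can be dropped. Its holonomy group is then the conformal holonomy group. It follows that the conformal structure is automatically real analytic when $p,q\ge1$, and that every smooth quaternionic contact manifold (integrable in dimension 7) is the conformal infinity of a quaternionic K\"ahler metric.
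\end{abstract}
\maketitle

\section{Introduction}

Let $(M,[g])$ be a conformal manifold and $\cG\to M$ the $\R_+$-bundle of metrics in $[g]$. An ambient metric in the sense of Fefferman--Graham \cite{FG} is a metric $\wt g$ on a dilation-invariant neighborhood $\tG$ of $\cG\times\{0\}$ in $\cG\times\R_\rho$. It is homogeneous of degree two, restricts to the tautological 2-tensor on $\cG$, and is Ricci-flat to a prescribed order at $\rho=0$. If $\dim M$ is odd, the Ricci-flat equation has a unique formal solution up to diffeomorphism. If $\dim M$ is even, there is an obstruction at finite order, and formal solutions are not unique when it vanishes. In both cases, the general theory produces exact solutions only from real analytic data.

Along $\cG$, the Levi-Civita connection $\wt\nabla$ of $\wt g$ is the normal tractor connection \cite{CG1}, whose holonomy is called the conformal holonomy. One would like reductions of the conformal holonomy to be inherited by $\wt g$. Graham--Willse \cite{GW} extended parallel tractors to the ambient space, and \v Cap--Gover--Graham--Hammerl \cite{CGGH} identified the two infinitesimal holonomy algebras. In even dimensions both results stop at a finite order. For one six-dimensional family, Marugame went beyond this order by using LeBrun's twistor constructions \cite{L1,L2}:

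\begin{theorem}[{\cite[Theorem 1.2]{Ma}}]\label{marugame}
The Fefferman metric of the twistor CR manifold over an orientable real analytic conformal $3$-manifold has a hyperk\"ahler ambient metric of signature $(4,4)$.
\end{theorem}

It is suggested in \cite{Ma} that there should be an analogue with holonomy in $\Sp(p+1,q+1)$ for the Fefferman metrics of quaternionic contact manifolds. The following is known in this direction. Alt \cite{Al} characterized the Fefferman spaces of definite quaternionic contact manifolds by their conformal holonomy. Leistner--Lischewski \cite{LL} proved that the obstruction tensor vanishes when the conformal holonomy lies in $\Sp(p+1,q+1)$. Biquard \cite{B1} proved that a \emph{real analytic} definite quaternionic contact manifold of dimension at least 11 is the conformal infinity of a quaternionic K\"ahler metric, and Duchemin \cite{Du} did the same in dimension 7 under a necessary integrability condition. Small deformations of the standard sphere are treated in \cite{B2,Du}. Swann's construction \cite{Sw} turns these fillings into hyperk\"ahler cones. In the opposite direction, Gover--Neusser--Willse \cite{GNW} obtained such Fefferman spaces as boundaries of indefinite 3-Sasakian manifolds.

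In this paper we solve the problem for all $p,q$ and without assuming real analyticity. Let $(M,[g])$ have signature $(4p+3,4q+3)$, where the first entry counts positive directions. Assume that its conformal holonomy lies in $\Sp(p+1,q+1)$, which is necessary for a hyperk\"ahler ambient metric to exist. We fix parallel orthogonal complex structures $I_1,I_2,I_3=I_1I_2$ on the tractor bundle. A smooth ambient metric is called \emph{formally hyperk\"ahler} if the $I_a$ extend to a dilation-invariant almost hyper-Hermitian structure with $\wt\nabla I_a=O(\rho^\infty)$. Let $T$ be the generator of the dilations. We choose the sign of $\rho$ so that $\wt g(T,\pa_\rho)>0$ on $\cG$, and put
\[
\tG_\pm:=\tG\cap\{\pm\rho\ge0\}.
\]
Our main result is the following. In each statement $\tG$ may be shrunk, and diffeomorphisms are dilation-equivariant and fix $\cG$ pointwise.

\begin{theorem}\label{main}
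Let $p,q\ge0$, and let $(M,[g])$ be a connected $C^\infty$ conformal manifold of signature $(4p+3,4q+3)$ with conformal holonomy in $\Sp(p+1,q+1)$.
\begin{enumerate}[\rm(i)]
\item There is a formally hyperk\"ahler ambient metric $\wt g$, unique modulo $O(\rho^\infty)$ and diffeomorphisms. It is Ricci-flat to infinite order, and every parallel tractor has an extension which is parallel to infinite order.
\item One can choose $\wt g$ to be hyperk\"ahler on $\tG_-$ if $p\ge1$, on $\tG_+$ if $q\ge1$, and on $\tG$ if $p,q\ge1$.
\item One can choose $\wt g$ to be hyperk\"ahler on $\tG$ if and only if $[g]$ is real analytic in some atlas of $M$. In particular, $[g]$ is real analytic whenever $p,q\ge1$.
\item If $\wt g$ is hyperk\"ahler on $\tG_+$, $\tG_-$ or $\tG$, then on that set it is unique up to diffeomorphisms, and its holonomy group is the conformal holonomy group.
\item For $q=0$ and every $p\ge0$, there is an example for which $\wt g$ cannot be chosen hyperk\"ahler on $\tG_+$. The same holds for $p=0$, every $q\ge0$, and $\tG_-$.
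\end{enumerate}
\end{theorem}

The case $q=0$ of (ii) removes the analyticity assumption from the existence theorems of Biquard and Duchemin.

\begin{theorem}\label{qc}
Let $\Sigma$ be a $C^\infty$ positive definite quaternionic contact manifold of dimension $4p+3\ge7$, integrable if $p=1$. Then $\Sigma$ is the conformal infinity of a quaternionic K\"ahler metric $g_+$ on a one-sided collar of $\Sigma$. For a defining function $r$ of $\Sigma$, the tensor $r^2g_+$ is smooth up to the boundary.
\end{theorem}

Theorem \ref{marugame} belongs to the case $p=q=0$, where we also determine the holonomy.

\begin{theorem}\label{twistorCR}
Let $\Sigma$ be a connected orientable $C^\infty$ Riemannian conformal $3$-manifold. Theorem \ref{main} applies, with $p=q=0$, to the Fefferman space of its twistor CR manifold. If $\Sigma$ is real analytic and not conformally flat, the hyperk\"ahler ambient metric has holonomy exactly $\Sp(1,1)$.
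\end{theorem}

The proof of Theorem \ref{main} has two parts. First, although $\cG$ is a null hypersurface, it is non-characteristic for the hyperk\"ahler equations. This leads to an evolution equation for the tractor connection, comparable to those used for other holonomy groups (see \cite{Br}), which settles the formal and the analytic cases. Second, the twistor space of the formal solution has an almost complex structure which is integrable to infinite order along $\cG\times\PP^1$. The Levi form of this hypersurface has $2p+1$ positive and $2q+1$ negative eigenvalues. Catlin \cite{Ca} proved that a CR structure whose Levi form has three positive eigenvalues extends to a complex structure on one side. We need an extension which also preserves the real structure and the projection to $\PP^1$, so we give a self-contained proof of such a version of his theorem.

This paper is organized as follows. In \S\ref{cauchy} we study the Cauchy problem for hyperk\"ahler metrics. In \S\ref{extension} we prove the extension theorem for complex structures. Parts (i)--(iv) of Theorem \ref{main} are proved in \S\ref{ambient}, and Theorems \ref{qc} and \ref{twistorCR} in \S\ref{applications}. The examples for (v) are constructed in \S\ref{examples}.

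\medskip

{\it Notation}: Metrics may be indefinite unless stated otherwise. Objects on a closed side $\{\pm\rho\ge0\}$ are smooth up to the boundary. The letter $C$ denotes constants which may change from line to line.

\section{The Cauchy problem for hyperk\"ahler metrics}\label{cauchy}

\subsection{Invariant 2-forms}
Let $V\cong\HH^n$ be a quaternionic vector space. We call a 2-form on $V$ \emph{invariant} if it is preserved by the unit quaternions. For a vector-valued form, this refers to the form part only. Write $V_\C=A\otimes H$, where the unit quaternions act on $H=\C^2$ and $\mathfrak{gl}(V,\HH)$ acts on $A$. The invariant complex 2-forms make up $S^2A^*\otimes\Lambda^2H^*$. They are exactly the 2-forms which vanish on $V_\pi:=A\otimes\pi$ for all $\pi\in H\setminus\{0\}$.

\begin{lem}\label{algebra}
Let $W\subset V$ be a real hyperplane.
\begin{enumerate}[\rm(a)]
\item An invariant $2$-form which vanishes on $W$ is zero.
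\item Let $F\in\Lambda^2W^*\otimes\mathfrak{gl}(V,\HH)$ satisfy the Bianchi identity
\[
F(u,v)w+F(v,w)u+F(w,u)v=0\qquad(u,v,w\in W).
\]
Then $F$ extends to an invariant form $R\in\Lambda^2V^*\otimes\mathfrak{gl}(V,\HH)$, and $R$ satisfies the Bianchi identity on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $W=\ker\xi$. Consider a form which vanishes on $W$ and is invariant, or is $V$-valued and equivariant, under the unit quaternions. It also vanishes on $I_1W,I_2W,I_3W$, so it is divisible by the four independent covectors $\xi,\xi I_1,\xi I_2,\xi I_3$. If its degree is less than four, it is zero. This proves (a). It also proves the last assertion of (b), since the cyclic sum of $R(u,v)w$ is an equivariant 3-form.

It remains to construct $R$. As $\xi$ is real and $V_\pi+\ol{V_\pi}=V_\C$, the form $\xi$ does not vanish on any $V_\pi$. Thus $\xi\colon A\to H^*$ is onto, and we can write $A=A_0\oplus H$ so that
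\[
W_\C=(A_0\otimes H)\oplus S^2H,\qquad W_\pi:=W_\C\cap V_\pi=(A_0\otimes\pi)\oplus\C\pi^2.
\]
For $u,v\in W_\pi$, the Bianchi identity gives $F(u,v)W_\C\subset V_\pi$. Since $W_\C+V_\pi=V_\C$, the endomorphism $F(u,v)$ induces zero on $V_\C/V_\pi\cong A$, and hence $F(u,v)=0$.

The spaces $\Lambda^2W_\pi$ span $(\Lambda^2A_0\otimes S^2H)\oplus(A_0\otimes S^3H)$. If $k=\dim A_0$, the codimension of this span in $\Lambda^2W_\C$ is
\[
\tfrac12k(k+1)+2k+3=\dim S^2A.
\]
By (a), its annihilator therefore consists exactly of the restrictions of invariant forms.
\end{proof}

The same argument with $V$ in place of $W$ gives the well-known fact that a torsion-free connection preserving $I_1,I_2,I_3$ has invariant curvature.

\subsection{The evolution equation}
\emph{Cauchy data} on a connected $(4n-1)$-manifold $S$ consist of a hyper-Hermitian vector bundle $(E,h,I_a)$ of real rank $4n$, a connection $\nabla$ preserving $h$ and the $I_a$, and an injective bundle map $\theta\colon TS\to E$ with $d^\nabla\theta=0$. Every hypersurface of a hyperk\"ahler manifold carries such data. We fix a section $\nu$ of $E$ transverse to $\theta(TS)$, and denote by $\fh\subset\mathfrak{sp}(E)$ the bundle of holonomy algebras of $\nabla$.

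Let $a_\rho$ and $\theta_\rho$ be families of 1-forms on $S$, with values in $\mathfrak{sp}(E)$ and $E$, such that $a_0=0$ and $\theta_0=\theta$. Pull $E$ back to $S\times\R_\rho$ and put
\[
\nabla^\rho=\nabla+a_\rho,\qquad\wt\nabla=\nabla^\rho+d\rho\otimes\pa_\rho,\qquad\wt\theta=\theta_\rho+\nu\,d\rho.
\]
Near $S$, the form $\wt\theta$ identifies the tangent bundle with $E$. We obtain an almost hyper-Hermitian structure and a compatible connection with torsion $d^{\wt\nabla}\wt\theta$. We call $(a_\rho,\theta_\rho)$ a \emph{solution} if the torsion vanishes, so that the structure is hyperk\"ahler, and a \emph{formal solution} if the torsion is $O(\rho^\infty)$. Solutions may be defined on one side of $S$ only.

Conversely, any hyperk\"ahler structure inducing the data takes this form if we use the geodesics with initial velocity $\nu$ and parallel transport along them. We call this the \emph{normal gauge}. The same holds modulo $O(\rho^\infty)$ for structures which are hyperk\"ahler to infinite order.

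\begin{prop}\label{formal}
There is a formal solution for which $a_\rho$ takes values in $\fh$. Any two formal solutions agree modulo $O(\rho^\infty)$. If the data and $\nu$ are real analytic, the Taylor series converges near each point of $S$ to a solution.
\end{prop}

\begin{proof}
By Lemma \ref{algebra}(a), pull-back by $\theta_\rho$ is injective on the invariant 2-forms on $E$. Choose a left inverse $\Pi(\theta_\rho)$ depending smoothly on $\theta_\rho$, for instance by least squares. In the analytic case we work locally and choose it analytic. Let $F_\rho$ be the curvature of $\nabla^\rho$, and consider the system
\begin{equation}\label{evolution}
\pa_\rho\theta_\rho=\nabla^\rho\nu,\qquad\pa_\rho a_\rho=R(\nu,\theta_\rho\,\cdot\,),\qquad R:=\Pi(\theta_\rho)F_\rho.
\end{equation}
With $\Theta_\rho:=d^{\nabla^\rho}\theta_\rho$, the torsion and the curvature of $\wt\nabla$ are
\[
\Theta_\rho+d\rho\wedge(\pa_\rho\theta_\rho-\nabla^\rho\nu),\qquad\wt F=F_\rho+d\rho\wedge\pa_\rho a_\rho.
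\]
For a formal solution, $\wt F$ is invariant modulo $O(\rho^\infty)$, so \eqref{evolution} holds modulo $O(\rho^\infty)$. The system \eqref{evolution} is of Cauchy--Kovalevskaya type. It has a unique power series solution, which converges in the analytic case. As $\Pi$ acts only on the form part, all coefficients of $a_\rho$ are $\fh$-valued. We realize the series by Borel's lemma, keeping $a_\rho$ in $\fh$.

We must show that $\Theta_\rho=O(\rho^\infty)$. Modulo $O(\rho^\infty)$, the identity $(d^{\wt\nabla})^2\wt\theta=\wt F\wedge\wt\theta$ reads
\[
d^{\nabla^\rho}\Theta_\rho=F_\rho\wedge\theta_\rho,\qquad\pa_\rho\Theta_\rho=\pa_\rho\lrcorner\,(\wt F\wedge\wt\theta).
\]
For fixed $\theta_\rho$, the last expression is by \eqref{evolution} a linear function of $F_\rho\in\Lambda^2T^*S\otimes\mathfrak{gl}(E,\HH)$. By Lemma \ref{algebra}(b), this function vanishes on the kernel of $F\mapsto F\wedge\theta_\rho$. The latter map has constant rank, because $\mathrm{GL}(n,\HH)$ is transitive on real hyperplanes. Hence
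\[
\pa_\rho\Theta_\rho=L(d^{\nabla^\rho}\Theta_\rho)+O(\rho^\infty)
\]
for a smooth bundle map $L$. Since $\Theta_0=0$, all Taylor coefficients of $\Theta_\rho$ vanish.
\end{proof}

\subsection{Unique continuation and regularity}
The next lemma couples Carleman estimates for an elliptic and an ordinary differential operator, a device used for Einstein metrics in \cite{B3}.

\begin{lem}\label{carleman}
Let $\Delta$ be a scalar second order elliptic operator with smooth real coefficients. Let $u,y$ be smooth vector-valued functions on $\{\rho\ge0\}$, defined near a point of $S$. Suppose that $u,y=O(\rho^\infty)$ and
\[
|\Delta u|+|\pa_\rho y|\le C(|u|+|\pa u|+|y|).
\]
Then $u$ and $y$ vanish near that point.
\end{lem}

\begin{proof}
Extend $u,y$ by zero. Take coordinates $x$ on $S$ centered at the point, and put $t=\rho+|x|^2$ and $\phi=e^{-\lambda t}$ with $\lambda$ large. For large $\tau$ and for $u',y'$ supported near the point,
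\[
\tau^3\|e^{\tau\phi}u'\|^2+\tau\|e^{\tau\phi}\pa u'\|^2\le C\|e^{\tau\phi}\Delta u'\|^2,\qquad
\tau^2\|e^{\tau\phi}y'\|^2\le C\|e^{\tau\phi}\pa_\rho y'\|^2.
\]
The first is the standard Carleman estimate \cite[Chapter VIII]{H1}, and the second follows by integrating $\pa_\rho(e^{2\tau\phi}|y'|^2)$. Apply them to $\chi(t)u$ and $\chi(t)y$, where $\chi=1$ for $t\le c$ and $\chi=0$ for $t\ge2c$, with $c$ small. The contribution of $\{t\le c\}$ to the right-hand sides is absorbed for large $\tau$. Letting $\tau\to\infty$ gives $u=y=0$ on $\{t<c\}$.
\end{proof}

\begin{prop}\label{continuation}
{\rm(a)} Let a one-sided neighborhood of $S$ carry a hypercomplex structure, and let $\wt\nabla$ be a connection with invariant curvature on a vector bundle over it. After shrinking the neighborhood, $\wt\nabla$ has the same holonomy group as its restriction to $S$. In particular, parallel sections over $S$ extend to parallel sections.

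{\rm(b)} Two solutions with the same Cauchy data and the same $\nu$, defined on the same side of $S$, agree near $S$.
\end{prop}

\begin{proof}
On Euclidean $\HH^n$, an invariant 2-form $\gamma$ is a primitive $(1,1)$-form for $I_1$. So $*\gamma$ is a constant multiple of $\gamma\wedge\omega_1^{2n-2}$, where $\omega_1$ is the K\"ahler form, and $d^*\gamma$ is a linear function of $d\gamma$. Thus the Laplacian of $\gamma$ is a first order operator applied to $d\gamma$. Now let $(e_\alpha)$ be a local frame on a manifold in which the $I_a$ are standard, and let $(e^\alpha)$ be its dual. Acting on the components of an invariant form, we obtain
\begin{equation}\label{factor}
\sum e_\alpha^2\gamma=\sum c^\beta e_\beta\Bigl(\sum e^\alpha\wedge e_\alpha\gamma\Bigr)+\sum c^{\alpha\beta}[e_\alpha,e_\beta]\gamma
\end{equation}
with constant matrices $c^\beta,c^{\alpha\beta}$.

(a) Take a local section of the holonomy bundle over $S$, with Lie algebra $\fh_0\subset\mathfrak{gl}$, and extend it by parallel transport along $\pa_\rho$. Let $\beta$ and $\gamma$ be the images in $\mathfrak{gl}/\fh_0$ of the connection form and the curvature form. Since $\fh_0$ is a subalgebra,
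\[
\gamma=d\beta+\ell(\beta),\qquad d\gamma=\ell'(\beta,\gamma),\qquad\pa_\rho\beta=\pa_\rho\lrcorner\,\gamma,
\]
where $\ell,\ell'$ are linear with smooth coefficients. By Lemma \ref{algebra}(a), $\pa_\rho\lrcorner\,\gamma$ is a linear function of the tangential part of $\gamma$. As $\beta|_S=0$, we get $\beta,\gamma=O(\rho^\infty)$. By \eqref{factor}, Lemma \ref{carleman} applies to $u=\gamma$ and $y=(\beta,\pa\beta)$. So $\beta=0$ near $S$, which means that $\wt\nabla$ reduces to the pull-back of the holonomy bundle over $S$.

(b) Fix a local quaternionic frame of $E$. For $i=1,2$, let $(e^{(i)}_\alpha)$ be the corresponding tangent frame of the $i$-th solution, $R_i$ the components of its curvature, and $y_i$ the 1-jet of its pair $(a_\rho,\theta_\rho)$. By the second Bianchi identity and \eqref{factor}, $\sum(e_\alpha^{(i)})^2R_i$ is a smooth function of $(y_i,R_i,\pa R_i)$ and of the point, and this function does not depend on $i$. By the first two equations of \eqref{evolution}, the same is true of $\pa_\rho y_i$. The differences $u=R_1-R_2$ and $y=y_1-y_2$ are $O(\rho^\infty)$ by Proposition \ref{formal}. Subtracting the equations, we can apply Lemma \ref{carleman} with $\Delta=\sum(e_\alpha^{(1)})^2$.
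\end{proof}

We also need the following known fact in indefinite signature.

\begin{lem}\label{analytic}
A smooth hyperk\"ahler structure on a manifold without boundary is real analytic in $I_1$-holomorphic coordinates.
\end{lem}

\begin{proof}
Let $\omega_a$ be the K\"ahler forms. In holomorphic Darboux coordinates for $\omega_2+i\omega_3$, the form $\omega_1$ is a map into a single orbit of $\Sp(2n,\C)$. At each point the Lie algebra of this group is $\mathfrak k\oplus I_1\mathfrak k$, where $\mathfrak k$ is the stabilizer of the hyper-Hermitian structure. Hence the tangent space of the orbit consists of invariant 2-forms. By Lemma \ref{algebra}(a), the equation $d\omega_1=0$ is an analytic first order system with injective symbol. Applying the adjoint operator with coefficients frozen at a point gives an analytic elliptic system of second order near that point. Its smooth solutions are analytic \cite{Mor}.
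\end{proof}

\section{One-sided extension of complex structures}\label{extension}

\subsection{The extension theorem}
Let $B$ be a neighborhood of the closed unit ball in a Euclidean space with coordinates $x$, and let
\[
Y=B\times(-\rho_0,\rho_0)_\rho\times\PP^1,\qquad Z=\{\rho=0\},\qquad\dim Y=2\ell.
\]
Let $\varpi\colon Y\to\PP^1$ be the projection, and let $\sigma\colon Y\to Y$ be the antipodal map in the last factor. An almost complex structure $J$ is \emph{admissible} if $\varpi$ is holomorphic and $\sigma$ is anti-holomorphic. For $(1,0)$-vector fields $U,V$ and a real function $f$, we define the integrability tensor and the Levi form by
\[
N(\ol U,\ol V)=[\ol U,\ol V]^{1,0},\qquad\mathcal Lf(U,\ol V)=\ol VUf+[U,\ol V]^{1,0}f.
\]

\begin{theorem}\label{ext}
Let $J_0$ be admissible, with integrability tensor $N_0=O(\rho^\infty)$. Assume that $\mathcal L(-\rho)$ has at least three positive eigenvalues on each complex tangent space of $Z$. Then on a neighborhood of $\{x=0,\ \rho=0\}$ there is a smooth admissible $J$ which equals $J_0$ on $\{\rho\le0\}$ and is integrable on $\{\rho\ge0\}$.
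\end{theorem}

Without $\varpi$ and $\sigma$, this is essentially Catlin's theorem \cite{Ca}. From his work we take the idea of using a region which becomes thin at the edge of the ball. Our proof combines a weighted estimate of H\"ormander's type \cite{H2} with Moser's iteration \cite{Mos}. The weights are made very steep near the boundary of the region, so that only interior elliptic regularity is needed.

For admissible $J$, put $\mathcal V=T^{1,0}Y\cap\ker d\varpi$. Since the differential of a holomorphic coordinate on $\PP^1$ is a closed $(1,0)$-form, $N$ takes values in $\mathcal V$, and the operator $D_{\ol U}W=[\ol U,W]^{1,0}$ preserves $\mathcal V$. We extend $D$ to $\mathcal V$-valued $(0,k)$-forms by the Leibniz rule. The involution $\sigma$, followed by complex conjugation, acts on these forms, commutes with $D$, and fixes $N$. The Jacobi identity gives $DN=0$ and
\[
D^2W(\ol U,\ol V)=[N(\ol U,\ol V),W]^{1,0}-N(\ol U,[\ol V,W]^{0,1})+N(\ol V,[\ol U,W]^{0,1}).
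\]
For a scalar $(0,k)$-form $\alpha$, the form $\ol\pa{}^2\alpha$ is a contraction of $N$ with $\pa\alpha$. Writing $\nabla$ for first derivatives in a chart, we therefore have
\begin{equation}\label{D2}
DN=0,\qquad|D^2v|\le C(|N|+|\nabla N|)(|v|+|\nabla v|).
\end{equation}
The admissible structures near $J$ are those whose $(0,1)$-bundle is $\{\ol U+\mu\ol U\}$ for a small $\sigma$-invariant $\mathcal V$-valued $(0,1)$-form $\mu$. Applying $\mathrm{pr}^{1,0}-\mu\circ\mathrm{pr}^{0,1}$ to $[\ol U+\mu\ol U,\ol V+\mu\ol V]$, we find that the new integrability tensor satisfies
\begin{equation}\label{linearization}
|N_\mu|\le C|N+D\mu|+C|\mu|(|\mu|+|\nabla\mu|).
\end{equation}
The constants depend only on a $C^2$ bound for $J$.

\subsection{Rescaling}
For small $\e>0$ and $|x|<1$, put
\[
\delta=\e(1-|x|^2),\qquad t=\rho/\delta^2,\qquad\Omega_b=\{|x|<1,\ 0<t<b\}.
\]
Choose a positive definite $\sigma$-invariant $J_0$-Hermitian metric $G_0$ with the following property: over $|x|\le1$, the eigenvalues of $\mathcal L(-\rho)$ on the complex tangent spaces of $Z$ are all at least $-1/(2\ell)$, and three of them are at least $1$. To achieve this, start from any invariant metric, with Levi endomorphism $\Lambda$, and compose it with $e^{-C\Lambda}$ for large $C$. This changes each eigenvalue $\lambda$ into $\lambda e^{C\lambda}$. For a constant $\kappa\ge1$ define
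\[
G=\kappa^2\delta^{-4}\bigl(d\rho^2+(d\rho\circ J_0)^2\bigr)+\delta^{-2}G_0.
\]

We claim that $G$, $J_0$, $t$ and $\ker d\varpi$ have bounded geometry on $\{|t|\le1\}$, uniformly in $\e$. Let $z\in Z$ and $\delta_0=\delta(z)$. Take coordinates $(y,s,\rho)$ centered at $z$, affine in $x$, $\rho$ and a coordinate $\zeta$ on $\PP^1$, such that $\zeta$ is part of $y$ and $ds=d\rho\circ J_0$ at $z$. This can be done with uniform bounds, since $d\rho$ and $d\rho\circ J_0$ are independent on $\ker d\varpi$. Now use the coordinates
\[
(y/\delta_0,\ s/\delta_0^2,\ \rho/\delta_0^2)
\]
on a box of fixed size. There $\delta/\delta_0=1+O(\e)$ in $C^\infty$. The forms $d\rho/\delta^2$, $(d\rho\circ J_0)/\delta^2$ and $dy/\delta$ are bounded in $C^\infty$ and constitute a uniformly non-degenerate coframe. For any fixed smooth 1-form $\alpha$, the form $\alpha/\delta$ is bounded in $C^\infty$. Finally, $\ker d\varpi$ is a coordinate subspace. This proves the claim.

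From now on all norms refer to $G$, and $\|\cdot\|$ is the $L^2$ norm. Using these charts, we have partitions of unity, Sobolev and interpolation inequalities, and smoothing operators, with constants independent of $\e$. Since $\rho=\delta^2t$ and passing from $G_0$ to $G$ costs only powers of $\delta^{-1}$,
\begin{equation}\label{flat}
\|N_0\|_{H^k(\Omega_b)}\le C_{k,K}(\e b)^K\qquad\text{for all $k$, $K$ and $b\le1$}.
\end{equation}

We parametrize admissible structures $J_m$ by $\sigma$-invariant $\mathcal V$-valued $(0,1)$-forms $m$ relative to $J_0$. Adjoints for $J=J_m$ are taken with respect to the $J$-Hermitian part of $G$. Let $L_1,\dots,L_\ell$ be a unitary $(1,0)$-frame with $L_jt=0$ for $j<\ell$, and put $r_{j\bar k}=\mathcal L(-t)(L_j,\ol L_k)$. For a $(0,2)$-form $u$ put $u_j=\ol L_j\lrcorner\,u$.

Suppose that $m=0$ and $t=0$. Then the sum of the eigenvalues of $(r_{j\bar k})_{j,k<\ell}$, with at most two of them omitted, is at least $1/2$. The remaining entries $r_{j\bar\ell}$ are $O(1/\kappa)$. We can therefore fix a large $\kappa$, and then small $b_0,\eta>0$, all independent of $\e$, such that
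\begin{equation}\label{positivity}
\Bigl(\sum_{j<\ell}r_{j\bar j}-|r_{\ell\bar\ell}|\Bigr)|u|^2-\sum_{j,k}r_{j\bar k}\langle u_j,u_k\rangle\ge\frac14|u|^2
\end{equation}
on $\Omega_{b_0}$ whenever $\|m\|_{C^2}\le\eta$.

\subsection{A weighted estimate}
The important feature of the next estimate is that it needs no bound on the derivatives of the weight.

\begin{lem}\label{estimate}
There are constants $\lambda_0,c>0$, independent of $\e$, with the following property. Let $\|m\|_{C^2}\le\eta$ and $b_0/2\le b\le b_0$. Let $\phi(t)$ be smooth, convex for $t\le2b/3$ and concave for $t\ge b/3$, with $\lambda:=-\phi'\ge\lambda_0$. Put $P=e^\phi De^{-\phi}$. Then
\[
Q(u):=\|Pu\|^2+\|P^*u\|^2\ge c\|\lambda^{1/2}u\|^2
\]
for all smooth $\mathcal V$-valued $(0,2)$-forms $u$ with compact support in $\Omega_b$.
\end{lem}

\begin{proof}
Errors of size $C\|u\|^2$ are absorbed by taking $\lambda_0$ large. By a partition of unity $\sum\chi_i^2=1$ with bounded gradients, we may thus assume that $u$ is supported in a chart, and that $\phi''$ has one sign on its support. Take a frame $(L_j)$ as above, with dual $(\omega^j)$, and a unitary frame of $\mathcal V$, both bounded in $C^2$. Put
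\[
A_j=\ol L_j-\ol L_j\phi,\qquad B_j=L_j+L_j\phi.
\]
Up to bounded terms of order zero which do not involve $\phi$, we have $A_j^*=-B_j$, $Pu=\sum\ol\omega^j\wedge A_ju$ and $P^*u=-\sum B_ju_j$. If $[L_j,\ol L_k]=\sum(c^iL_i+c'^i\ol L_i)$, then
\[
[B_j,A_k]=-2\phi_{j\bar k}+\sum(c^iB_i+c'^iA_i),
\]
where
\[
\phi_{j\bar k}:=\mathcal L\phi(L_j,\ol L_k)=\lambda r_{j\bar k}+\phi''|L_\ell t|^2\delta_{j\ell}\delta_{k\ell}.
\]
Integration by parts now gives
\begin{align}
\Bigl\|\sum\ol\omega^j\wedge A_ju\Bigr\|^2+\Bigl\|\sum B_ju_j\Bigr\|^2&=\sum\|A_ju\|^2-2\sum(\phi_{j\bar k}u_j,u_k)+\mathcal R,\label{bochner}\\
\|A_ju\|^2&=\|B_ju\|^2+2(\phi_{j\bar j}u,u)+\mathcal R.\label{convert}
\end{align}
Here $\mathcal R$ stands for $O(\|u\|^2)$ plus a sum of terms $(fA_iu',u'')$, $(fB_iu',u'')$ and their conjugates, where $u',u''$ are components of $u$ and $f$ is bounded in $C^1$. A further integration by parts exchanges these two types of terms. So $\mathcal R$ can be absorbed as soon as, for each $i$, one of $\|A_iu\|^2$ and $\|B_iu\|^2$ is available.

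If $\phi''\ge0$, substitute \eqref{convert} into \eqref{bochner} for all $j$. The term containing $\phi''$ is then $2\int\phi''|L_\ell t|^2(|u|^2-|u_\ell|^2)\ge0$. If $\phi''\le0$, substitute only for $j<\ell$. The term containing $\phi''$ is then $-2\int\phi''|L_\ell t|^2|u_\ell|^2\ge0$. In both cases, the terms containing $\lambda$ add up to at least $\frac12\|\lambda^{1/2}u\|^2$ by \eqref{positivity}.
\end{proof}

\subsection{The inductive step}
Let $\tau$ be a large parameter and $\tau'=\tau^{5/4}$. All cut-off functions below are functions of $t$ whose $k$-th derivatives are $O(\tau^k)$. Write $|\cdot|_k=\|\cdot\|_{H^k}+\|\cdot\|_{C^k}$.

Let $\mathcal S$ be a standard smoothing operator at frequency $(\tau')^6$, averaged over $\sigma$, followed by multiplication by a cut-off which is supported in $[4/\tau,b]$ and equals 1 on $[5/\tau,b-8/\tau]$. For $g$ supported in $\{5/\tau\le t\le b-8/\tau\}$ and $j\le k$ we have
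\begin{equation}\label{smoothing}
|\mathcal Sg|_k\le M_k(\tau')^{6(k+\ell+1)}\|g\|,\qquad
\|g-\mathcal Sg\|_{H^j}\le C_k\tau^j(\tau')^{6(j-k)}\|g\|_{H^k}.
\end{equation}
We fix these constants $M_k$, which are independent of $\e,\tau,b$.

We write $\alpha\lesssim\beta$ if there are constants $C$ and $C_K$ such that $\alpha\le C\tau^C\beta+C_K\tau^{-K}$ for every $K$. Here and below, constants are independent of $\e,\tau,b,m$.

\begin{lem}\label{step}
There is $K_0$ such that the following holds for all large $\tau$. Let $b_0/2\le b\le b_0$. Suppose that $m$ is supported in $\{10/\tau\le t\le b_0\}$ and satisfies
\begin{equation}\label{hypothesis}
\|m\|_{C^2}\le\eta,\qquad|m|_k\le M_k\tau^{6k}\ \ (k\ge0),\qquad E:=\|N\|_{L^2(\Omega_b)}\le\tau^{-K_0},
\end{equation}
where $N$ is the integrability tensor of $J_m$. Then there is a $\sigma$-invariant $g$, supported in $\{5/\tau\le t\le b-8/\tau\}$, such that the integrability tensor $N'$ of $J_{m+\mathcal Sg}$ satisfies
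\[
\|g\|\lesssim E,\qquad\|N'\|_{L^2(\Omega_{b-9/\tau})}\lesssim E^{3/2}.
\]
\end{lem}

\begin{proof}
We call a tensor $u$ \emph{controlled} if $\|u\|_{H^k}\le C_k\tau^{6k+C}$ for all $k$. The interpolation inequality $\|u\|_{H^j}\le C_k(\tau^{7j}\|u\|+\tau^{7(j-k)}\|u\|_{H^k})$ and the Sobolev inequality show that a controlled tensor satisfies $|u|_j\lesssim\|u\|$ for each $j$. By \eqref{flat}, \eqref{hypothesis} and the usual estimate for compositions in $H^k\cap L^\infty$, the tensor $N$ is controlled. Hence
\begin{equation}\label{NC1}
\|N\|_{C^1(\Omega_b)}\lesssim E.
\end{equation}

\emph{The weights.} Fix a smooth non-increasing function $\beta$, equal to 1 on $(-\infty,7]$ and to 0 on $[8,\infty)$. Define $\phi$ by $\phi(b/2)=0$ and
\[
-\phi'=\lambda=\lambda_0+\tau^4\bigl(\beta(\tau t)+\beta(\tau(b-t))\bigr).
\]
Lemma \ref{estimate} applies to $\phi$. We have $|\phi|\le C$ on $[8/\tau,b-8/\tau]$, while $\phi\ge\tau^3$ for $t\le6/\tau$ and $\phi\le-\tau^3$ for $t\ge b-6/\tau$. Let $\psi$ be $\tau^{1/2}$ times a cut-off which is 0 on $[4/\tau,b-4/\tau]$ and 1 outside $[3/\tau,b-3/\tau]$. Then $|d\psi|^2\le C\lambda/\tau$.

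Put $f=\chi_0N$, where $\chi_0=0$ for $t\le9/\tau$ and $\chi_0=1$ for $t\ge10/\tau$, and put $F=e^\phi f$. Since $N=N_0$ for $t\le10/\tau$, \eqref{D2} and \eqref{flat} give
\begin{equation}\label{cutN}
\|N-f\|+\|PF\|=O(\tau^{-\infty})
\end{equation}
on $\Omega_b$. As $\phi+\psi\le C$ on the support of $f$, the form $F$ is controlled and $\|e^\psi F\|\le CE$.

\emph{The linear problem.} By Lemma \ref{estimate} and G\aa rding's inequality, there is a unique $u\in H^1_0(\Omega_b)$ with $(PP^*+P^*P)u=F$. It is $\sigma$-invariant. Testing the equation with $e^{2\psi}u$ gives
\[
Q(e^\psi u)\le\|e^\psi F\|\,\|e^\psi u\|+C\bigl\||d\psi|e^\psi u\bigr\|^2.
\]
The last term is absorbed by Lemma \ref{estimate}. Hence
\begin{equation}\label{agmon}
\|\lambda^{1/2}e^\psi u\|+\|e^\psi Pu\|\le CE.
\end{equation}
On a ball of radius $\tau^{-6}$, rescaled to unit size, the operator $\tau^{-12}(PP^*+P^*P)$ is uniformly elliptic, and its coefficients are bounded in $C^\infty$ by \eqref{hypothesis}. Summing the interior estimates over such balls, we see that on $\{1/\tau<t<b-1/\tau\}$ the form $u$ is controlled and $\|u\|_{H^2}\lesssim E$.

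Put $v=P^*u$, $w=Pu$ and $z=P^*w=F-Pv$. Let $\chi$ be a cut-off supported in $[2/\tau,b-2/\tau]$ and equal to 1 on $[3/\tau,b-3/\tau]$. The metric $G$ is complete in the directions $|x|\to1$, so we may integrate by parts:
\[
\|\chi z\|^2=(P(\chi^2z),w)=\bigl(\chi^2(PF-P^2v),w\bigr)+2(\ol\pa\chi\wedge\chi z,w).
\]
By \eqref{D2} and \eqref{NC1}, $\|\chi P^2v\|\lesssim E^2$. By \eqref{agmon}, $\|w\|\le CE$, and the norm of $w$ on the support of $d\chi$ is at most $Ce^{-\sqrt\tau}$. Together with \eqref{cutN}, this yields
\begin{equation}\label{z}
\|\chi z\|\lesssim E^{3/2}.
\end{equation}

\emph{The correction.} Let $\chi_1$ be a cut-off supported in $[5/\tau,b-8/\tau]$ and equal to 1 on $[6/\tau,b-9/\tau]$. Put $\mu=-\chi_1e^{-\phi}v$. Since $e^{-\phi}\le C$ on the support of $\chi_1$, the form $\mu$ is controlled and $|\mu|_1\lesssim E$. In particular, it is small in $C^1$ if $K_0$ is large. On $\Omega':=\Omega_{b-9/\tau}$,
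\[
N+D\mu=(N-f)+\chi_1e^{-\phi}z-\ol\pa\chi_1\wedge e^{-\phi}v.
\]
On $\Omega'$ the last term is supported where $e^{-\phi}\le e^{-\tau^3}$. So \eqref{linearization}, \eqref{cutN} and \eqref{z} give $\|N_\mu\|_{L^2(\Omega')}\lesssim E^{3/2}$.

Write the structure obtained from $J_m$ and $\mu$ as $J_{m+g}$. Then $g$ is a smooth pointwise function of $(m,\mu)$ which vanishes for $\mu=0$. Thus $g$ is controlled, has the required support, and satisfies $\|g\|\lesssim E$. Taking $k$ large in \eqref{smoothing}, we get $|g-\mathcal Sg|_1=O(\tau^{-\infty})$. Replacing $g$ by $\mathcal Sg$ therefore changes the integrability tensor by $O(\tau^{-\infty})$ in $L^2$.
\end{proof}

\subsection{Proof of Theorem \ref{ext}}
Put $\tau_{i+1}=\tau_i^{5/4}$ and $b_{i+1}=b_i-9/\tau_i$. Fix $K_1\ge K_0$, large compared with $\ell$ and with the exponents $C$ implicit in Lemma \ref{step}. Then fix $\tau_0$ large, so that in particular $b_i\ge b_0/2$ for all $i$. Finally, by \eqref{flat}, fix $\e$ so small that $m_0=0$ satisfies $E_0\le\tau_0^{-K_1}$.

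Suppose that $m_i$ satisfies the hypotheses of Lemma \ref{step} for $(\tau_i,b_i)$, with $E_i\le\tau_i^{-K_1}$. Put $m_{i+1}=m_i+\mathcal Sg_i$. Since $3/2>5/4$, our choices give
\[
E_{i+1}\le\tau_{i+1}^{-K_1},\qquad\|g_i\|\le\tau_{i+1}^{-6(\ell+4)}.
\]
By \eqref{smoothing}, $|m_{i+1}-m_i|_k\le M_k\tau_{i+1}^{6(k-3)}$. Summing these bounds over the steps taken so far gives the first two conditions of \eqref{hypothesis} for $m_{i+1}$. The support condition holds because $4/\tau_i\ge10/\tau_{i+1}$. So the induction continues.

If $E_i=O(\tau_i^{-K})$ for some $K\ge K_1$, then Lemma \ref{step} gives $E_i=O(\tau_i^{-K-1})$. Hence $E_i$ and $\|g_i\|$ are $O(\tau_i^{-\infty})$, and by \eqref{smoothing} the sequence $m_i$ converges in every $C^k$. Its limit $m$ is smooth and vanishes for $t\le0$, and $J_m$ is integrable on $\Omega_{b_0/2}$. \qed

\section{Hyperk\"ahler ambient metrics}\label{ambient}

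\subsection{The Cauchy data on the metric bundle}
Let $(M,[g])$ be as in Theorem \ref{main}, and put $n=p+q+2$. Let $(E,h,\nabla,I_a)$ be the pull-back to $\cG$ of the standard tractor bundle \cite{BEG}. It has a tautological null section $X$, and $\theta:=\nabla X$ is an isomorphism from $T\cG$ onto $X^\perp$, which we use to identify the two. We have $\theta(T)=X$, and $h(\theta,\theta)$ is the tautological 2-tensor. The tractor curvature annihilates $X$, so $d^\nabla\theta=0$. Thus we have Cauchy data on $S=\cG$. We choose $\nu$ with
\[
h(X,\nu)>0,\qquad\nabla_T\nu=\nu.
\]
By \cite{CG1}, every ambient metric induces $(E,h,\nabla,\theta)$ on $\cG$. By the choice of $\nu$, its normal gauge is dilation-equivariant.

\begin{proof}[Proof of Theorem \ref{main}{\rm(i)} and {\rm(iv)}]
The dilation by $s$ preserves $(E,h,\nabla,I_a)$ and multiplies $\theta$ and $\nu$ by $s$. By the uniqueness in Proposition \ref{formal}, the Taylor series of $a_\rho$ and $\theta_\rho$ are homogeneous of degrees 0 and 1, and we can take their Borel sums to be so as well. Then $\wt g=h(\wt\theta,\wt\theta)$ is homogeneous of degree two and restricts to the tautological tensor. It is hyperk\"ahler, and hence Ricci-flat, to infinite order. A parallel tractor is annihilated by $\fh$, so its $\rho$-independent extension is parallel to infinite order. Uniqueness follows from Proposition \ref{formal} in the normal gauge. This proves (i).

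Part (iv) follows by applying Proposition \ref{continuation} on each side. Indeed, in the normal gauge the connection reduces on each side to the pull-back of the conformal holonomy bundle. By homogeneity, the neighborhoods can be taken dilation-invariant.
\end{proof}

The next lemma reduces the existence of exact solutions to a local problem.

\begin{lem}\label{patch}
Fix a side $\{\pm\rho\ge0\}$. Suppose that every point of $\cG$ has a neighborhood in this side with a hyperk\"ahler structure inducing the Cauchy data. Then the metric of Theorem \ref{main}{\rm(i)} can be changed on $\tG_\pm$ alone so that it is hyperk\"ahler there, in the normal gauge, with $\wt\nabla T=\mathrm{id}$.

If, moreover, $c\in\HH$ and $\nabla_{cX}\nu=c\nu$, then on $\tG_\pm$ the vector field $cT$ is the $\rho$-independent extension of $cX\in\Gamma(T\cG)$.
\end{lem}

\begin{proof}
In the normal gauge, the local structures agree near $\cG$ on overlaps, by Proposition \ref{continuation}(b). They thus define a solution on a one-sided neighborhood of $\cG$. On $T\tG\oplus\R$ consider the connection $(v,f)\mapsto(\wt\nabla v-f\,\mathrm{id},df)$. Since $\wt\nabla$ is torsion-free, its curvature is that of $\wt\nabla$, and so is invariant. The section $(X,1)$ is parallel over $\cG$. By Proposition \ref{continuation}(a), $X$ extends to a vector field $\wt X$ with $\wt\nabla\wt X=\mathrm{id}$.

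For $c\in\HH$, the field $c\wt X$ is homothetic and tangent to $\cG$. Along $\cG$ we have $[c\wt X,\pa_\rho]=\nabla_{cX}\nu-c\nu$. If this vanishes, the flow of $c\wt X$ permutes the parametrized geodesics with initial velocity $\nu$, and so $c\wt X$ is the $\rho$-independent extension of $cX$. For $c=1$ this gives $\wt X=T$.

Consequently $\mathcal L_T\wt g=2\wt g$ and $\mathcal L_TI_a=0$, where $\mathcal L_T$ is the Lie derivative. We can therefore spread the solution by dilations from a neighborhood of a section of $\cG\to M$ to $\tG_\pm$. By Proposition \ref{formal}, it joins smoothly with any formal solution on the other side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}{\rm(iii)}]
If $[g]$ is analytic, so are the tractor connection and its parallel sections $I_a$. Proposition \ref{formal}, with a local analytic choice of $\nu$, then gives local hyperk\"ahler structures. We apply Lemma \ref{patch} on both sides.

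Conversely, let $\wt g$ be hyperk\"ahler on $\tG$. In $I_1$-holomorphic coordinates, $\wt g$ is analytic by Lemma \ref{analytic}, and $T$ is analytic because it preserves $I_1$. As in the proof of Lemma \ref{patch}, $\wt\nabla T=\mathrm{id}$. So $\wt r:=\wt g(T,T)$ satisfies $d\wt r=2\wt g(T,\cdot)$ and is an analytic defining function of $\cG$. Hence $\cG$, the quotient $M=\cG/\R_+$, and the conformal structure defined by $\wt g|_{T\cG}$ are analytic.
\end{proof}

\subsection{The twistor space of the formal solution}
Identify $\PP^1$ with the unit sphere in $\R^3$, and put $I_\zeta=\sum\zeta_aI_a$ for $\zeta\in\R^3$. The formal solution defines an almost complex structure on $\tG\times\PP^1$ by
\[
J_0(v,\xi)=(I_\zeta v,\ \zeta\times\xi),\qquad v\in T\tG,\quad\xi\in T_\zeta\PP^1.
\]
It is admissible in the sense of \S\ref{extension}. By the usual twistor computation (see \cite{HKLR}), its integrability tensor is linear in the torsion of a connection preserving the $I_a$. Hence $N_0=O(\rho^\infty)$.

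\begin{lem}\label{levi}
On the complex tangent spaces of $\cG\times\PP^1$, the form $\mathcal L\rho$ has at least $2p+1$ positive and at least $2q+1$ negative eigenvalues.
\end{lem}

\begin{proof}
On $\cG$ put $\alpha_a=h(I_aX,\theta)$. Since $\theta=\nabla X$ and $d^\nabla\theta=0$,
\begin{equation}\label{dalpha}
d\alpha_a(u,v)=2h(I_au,v).
\end{equation}
On $\cG\times\PP^1$, the form $\alpha=\sum\zeta_a\alpha_a$ is a positive multiple of $-d\rho\circ J_0$. The complex tangent space consists of the vectors $U=(v,\xi)$ with $v\perp X,I_\zeta X$. On it, $\mathcal L\rho$ is a positive multiple of
\begin{align*}
d\alpha(U,J_0U)&=2h(v,v)+h(I_\xi X,I_\zeta v)-h(I_\zeta I_\xi X,v)\\
&=2h(v,v)-2h(I_\zeta I_\xi X,v).
\end{align*}
Choose a null vector $X'$ with $h(X,X')=1$ and $h(I_aX,X')=0$. The orthogonal complement of $\HH X\oplus\HH X'$ is the sum of a positive definite quaternionic subspace $W_+\cong\HH^p$ and a negative definite one $W_-\cong\HH^q$. For each sign, the vectors
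\[
U=(w\mp I_\zeta I_\xi X',\ \xi),\qquad w\in W_\pm,\quad\xi\in T_\zeta\PP^1,
\]
form a complex subspace of the complex tangent space. On this subspace $d\alpha(U,J_0U)=2h(w,w)\pm2|\xi|^2$. The two subspaces have complex dimensions $2p+1$ and $2q+1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}(ii)}
Suppose that $q\ge1$. We verify the hypothesis of Lemma \ref{patch} on $\{\rho\ge0\}$ near a point $x_0\in\cG$. The case $p\ge1$ is identical with $-\rho$ in place of $\rho$, and for $p,q\ge1$ we use both sides.

By Lemma \ref{levi} and Theorem \ref{ext}, there is an admissible $J$ near $\{x_0\}\times\PP^1$ which equals $J_0$ for $\rho\le0$ and is integrable for $\rho\ge0$. We recover a hypercomplex structure from its real twistor lines, as in \cite{HKLR}.

The graph of a map $u\colon\PP^1\to\tG$ is $J$-holomorphic if and only if $u$ solves a nonlinear Cauchy--Riemann equation. Constant maps with values in $\{\rho\le0\}$ are solutions. The linearization at $u=x_0$ is the $\ol\pa$-operator of the bundle with fibers $(T_{x_0}\tG,I_\zeta)$, which is $\mathcal O(1)^{\oplus2n}$. It is surjective, with kernel $\{v+I_\zeta w\}$. On maps satisfying $u(-\zeta)=u(\zeta)$ it is still surjective onto the $\sigma$-invariant forms, and its kernel consists of the constants.

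Fix $\zeta_0\in\PP^1$. By the implicit function theorem and elliptic regularity, for each $x$ near $x_0$ there is a unique solution $u_x$ near the constant map with $u_x(-\zeta)=u_x(\zeta)$ and $u_x(\zeta_0)=x$. The map $\Phi(x,\zeta)=(u_x(\zeta),\zeta)$ is smooth and is the identity for $\rho\le0$. So it is a diffeomorphism near $\{x_0\}\times\PP^1$ which preserves both sides. Replace $J$ by $\Phi^*J$. Then all spheres $\{x\}\times\PP^1$ are holomorphic, and $J$ is given by almost complex structures $J_\zeta$ on $\tG$ with
\[
J_{-\zeta}=-J_\zeta,\qquad J_\zeta=I_\zeta+O(\rho^\infty).
\]

Let $\rho(x)\ge0$. The integrability of $J$ implies that each $J_\zeta$ is integrable on $\{\rho\ge0\}$, and that the $(0,1)$-space $T_\zeta^{0,1}\subset\C T_x\tG$ depends holomorphically on $\zeta$. The quotient bundle $\C T_x\tG/T_\zeta^{0,1}$ is a small deformation of $\mathcal O(1)^{\oplus2n}$, and hence isomorphic to it. The map from $\C T_x\tG$ to its space of sections is injective, because $T^{0,1}_\zeta\cap T^{0,1}_{-\zeta}=0$. By dimension it is bijective. Thus
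\[
\C T_x\tG\cong\C^{2n}\otimes H^0(\mathcal O(1)),
\]
where $T^{0,1}_\zeta$ and $T^{1,0}_\zeta$ correspond to the sections vanishing at $\zeta$ and at $-\zeta$. The family $J_\zeta$ is therefore conjugate to the standard one. Hence $J_\zeta=\sum\zeta_aI'_a$ for a hypercomplex structure $(I'_a)$ on $\{\rho\ge0\}$.

Let $\nabla'$ be its Obata connection, the unique torsion-free connection preserving the $I'_a$. It is determined pointwise by the 1-jet of the $I'_a$. So it is smooth up to $\cG$ and agrees there with the connection of the formal solution. Its curvature is invariant. By Proposition \ref{continuation}(a), $h$ extends to a $\nabla'$-parallel metric. This metric is hyperk\"ahler and induces the Cauchy data, as required. \qed

\section{Quaternionic contact manifolds and twistor CR manifolds}\label{applications}

\subsection{Quaternionic K\"ahler fillings}
A positive definite quaternionic contact structure on $\Sigma^{4p+3}$ is a distribution $\mathcal H$ of codimension three. It is locally the kernel of three 1-forms whose differentials restrict to the fundamental forms of a positive definite hyper-Hermitian structure on $\mathcal H$. For $p=1$ we assume Duchemin's integrability condition \cite{Du}.

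Such a structure has a normal Cartan connection. Locally, the associated tractor bundle has fiber $\HH^{p+1,1}$ and contains a null quaternionic line bundle $\mathcal T^1$. The distribution $\mathcal H$ consists of the vectors $v$ with $\nabla_v\mathcal T^1\subset(\mathcal T^1)^\perp$. The spaces $(\mathcal T^1\setminus\{0\})/\{\pm1\}$ form a global principal $\HH^*/\{\pm1\}$-bundle $\cG\to\Sigma$, which is the metric bundle of the Fefferman space $M=\cG/\R_+$. By Alt \cite[Theorem A and \S5]{Al}, the normal conformal tractor connection of $M$ is induced by that of $\Sigma$, and the conformal holonomy lies in $\Sp(p+1,1)$.

\begin{proof}[Proof of Theorem \ref{qc}]
Choose $\nu$ to be an $\HH$-linear function of $X\in\mathcal T^1$ with $h(X,\nu)>0$. This is possible globally by a partition of unity on $\Sigma$. Then $\nabla_{cX}\nu=c\nu$ for all $c\in\HH$. By Theorem \ref{main}(ii) and Lemma \ref{patch}, we have a hyperk\"ahler metric of signature $(4p+4,4)$ on $\tG_-$ with $\wt\nabla T=\mathrm{id}$. The fields $cT$ generate the product action of $\HH^*/\{\pm1\}$ on $\cG\times\R$. After shrinking, $\tG_-$ is invariant under this action, and the quotient is a one-sided collar of $\Sigma$.

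In the interior, $r:=-\wt g(T,T)$ is positive, so $(\HH T)^\perp$ is positive definite. By Swann's quotient construction \cite{Sw} (see \cite{GNW} for indefinite signature), the tensor $r^{-1}\wt g|_{(\HH T)^\perp}$ descends to a quaternionic K\"ahler metric $g_+$. Put $\alpha_a=\wt g(I_aT,\cdot)$. Subtracting the component of $\wt g$ along $\HH T$ gives
\[
g_+=\frac{1}{r^2}\Bigl(\frac14dr^2+\alpha_1^2+\alpha_2^2+\alpha_3^2\Bigr)+\frac1r\,\wt g.
\]
Pull this back by a local section of the quotient map. Then $r$ is a defining function of $\Sigma$, and $\alpha_a$ and $\wt g$ are smooth up to $\Sigma$. On $\Sigma$, the common kernel of the $\alpha_a$ is $\mathcal H$. By \eqref{dalpha}, $\wt g|_{\mathcal H}$ is the metric with fundamental forms $\frac12d\alpha_a|_{\mathcal H}$. Hence $g_+$ is asymptotically quaternionic hyperbolic with conformal infinity $\mathcal H$.
\end{proof}

\subsection{Twistor CR manifolds}

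\begin{proof}[Proof of Theorem \ref{twistorCR}]
Fix a spin structure on $\Sigma$. Since $\mathrm{Spin}(4,1)\cong\Sp(1,1)$, the spin tractor bundle is hyper-Hermitian of signature $(4,4)$. A metric on $\Sigma$ splits it into two copies of the spinor bundle $\mathbb S$. The second summand $\mathcal T^1$ is null and independent of the metric, and with a suitable normalization
\[
\nabla_v(0,\pi)=(v\cdot\pi,\nabla_v\pi).
\]
The curvature is given by the Cotton tensor and annihilates $\mathcal T^1$.

On $S=\mathcal T^1\setminus\{0\}$, let $X$ be the tautological section of the pull-back bundle. Then $\theta=\nabla X$ is an isomorphism onto $X^\perp$ and $d^\nabla\theta=0$. The tensor $h(\theta,\theta)$ makes $S$ the metric bundle of a conformal structure of signature $(3,3)$ on $M=S/\R_+$. As in the proof of Theorem \ref{main}(i), Proposition \ref{formal} produces an ambient metric from these data. By \cite{CG1}, $\nabla$ is therefore the normal tractor connection of $M$, and the conformal holonomy lies in $\Sp(1,1)$.

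By \cite{CG2}, $M$ is locally the Fefferman space of the CR structure which $I_1$ induces on $S/\C^*=\PP(\mathbb S)$. By the formula for $\nabla$, its $(0,1)$-space at $[\pi]$ is spanned by the vertical $(0,1)$-vectors and the horizontal lift of the null line $\{v\in\C T\Sigma\mid v\cdot\pi=0\}$. This is LeBrun's twistor CR structure; see \cite[Proposition 6.1]{Ma}.

Now suppose that the Cotton tensor is nowhere zero on a ball in $\Sigma$. It suffices to show that the conformal holonomy algebra of this ball is $\mathfrak{so}(4,1)$. No proper subalgebra of $\mathfrak{so}(4,1)$ acts irreducibly on $\R^{4,1}$ \cite{DO}. So otherwise, after taking an orthogonal complement if necessary, the standard tractor bundle of the ball has a parallel subbundle $\mathcal U$ of rank 1 or 2.

Let $X_\Sigma$ span the canonical null line of this bundle. The curvature endomorphisms are $X_\Sigma\wedge w$, with $w$ in the image of the Cotton--York tensor. That tensor is symmetric and trace-free, so its rank is at least 2. If some $y\in\mathcal U$ were not orthogonal to $X_\Sigma$, the vectors $(X_\Sigma\wedge w)y$ would span at least two dimensions of $\mathcal U\cap X_\Sigma^\perp$, and $\mathcal U$ would have rank at least 3. Hence $X_\Sigma$ is a section of the proper parallel subbundle $\mathcal U^\perp$. This is impossible, since $X_\Sigma$ and its first two derivatives span the tractor bundle.
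\end{proof}

The last argument is local, so it applies in particular to the metric constructed in \cite{Ma}.

\section{Non-analytic examples}\label{examples}

We prove Theorem \ref{main}(v). Replacing $g$ by $-g$ exchanges $p$ with $q$ and $\tG_+$ with $\tG_-$, so we may assume $q=0$. Solutions on the two sides join smoothly in the normal gauge. By (iii), it therefore suffices to find for each $p\ge0$ a conformal structure which is not analytic in any atlas and has a hyperk\"ahler ambient metric on $\tG_-$.

\subsection{An anti self-dual Einstein metric}
We use Tod's ansatz \cite{T}; see also \cite{CP}. Suppose that
\[
u_{xx}+u_{yy}+(e^u)_{ww}=0,\qquad V:=1-\tfrac12wu_w>0.
\]
Then on a contractible domain there is a 1-form $\vartheta$ in the variables $x,y,w$, obtained by integrating the monopole equation for $V$, such that
\[
\ol g=V\bigl(e^u(dx^2+dy^2)+dw^2\bigr)+V^{-1}(dz+\vartheta)^2
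\]
is anti self-dual and $w^{-2}\ol g$ is Einstein with negative scalar curvature.

Let $u_0$ be a smooth function on the torus $\R^2/\mathbb Z^2$, and let $\mathcal D$ be a disc in the torus. We choose $u_0$ small, and such that its Laplacian vanishes on a non-empty open subset of $\mathcal D$ but not on all of $\mathcal D$. The linearization of the equation at $u=0$ is the Laplace equation. By the implicit function theorem and Schauder theory, there is a solution on $0\le w\le1$, smooth up to the boundary, with $u|_{w=0}=u_0$, $u|_{w=1}=0$ and $V>0$. We obtain $\ol g$ on $\mathcal D\times\R_z\times[0,1)_w$. On the boundary $\Sigma=\mathcal D\times\R$ it induces
\[
g_\Sigma=e^{u_0}(dx^2+dy^2)+(dz+\vartheta)^2.
\]

The class $[g_\Sigma]$ is not analytic in any atlas. Indeed, conformal Killing fields and conformal maps of an analytic conformal manifold of dimension at least three are analytic. So $\pa_z$ would be analytic, and hence also $g_\Sigma$, which is the representative with $|\pa_z|=1$. The Gauss curvature of the quotient by $\pa_z$ would then be analytic, contrary to the choice of $u_0$.

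\subsection{The cone and its products}
We describe Swann's cone over this metric, compactified as in \cite{Ma}, in terms of tractors. The half-spin tractor bundles of $[\ol g]$ have structure group $\mathrm{Spin}(5,1)\cong\mathrm{SL}(2,\HH)$. Each contains a quaternionic line bundle $\mathcal T^1$, on which the curvature acts by one half of the Weyl tensor. Take the bundle for which this half vanishes. On $\mathcal C=\mathcal T^1\setminus\{0\}$, the derivative $\nabla X$ of the tautological section identifies $T\mathcal C$ with the pull-back bundle, and the resulting connection is torsion-free.

The Einstein metric corresponds to a parallel spacelike standard tractor \cite{BEG}, which is smooth up to $w=0$. The standard representation $\R^{5,1}$ is the space of quaternionic Hermitian forms on $\HH^2$, and spacelike vectors are the forms of signature $(1,1)$. We thus get a parallel hyper-Hermitian metric $h$ of real signature $(4,4)$, which we normalize by $h(X,X)=-w|X|^2_{\ol g}$. So $\mathcal C$ is hyperk\"ahler up to its boundary, and its Euler field satisfies $\nabla T=\mathrm{id}$.

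Extend this structure smoothly and homogeneously across $\pa\mathcal C$, as an almost hyper-Hermitian structure, and take the product with Euclidean $\HH^p$. With $\wt r=-w|X|^2_{\ol g}+|v|^2$ for $v\in\HH^p$, the set $\cG=\{\wt r=0\}$ is a smooth hypersurface. The region $\{\wt r\le0\}$ lies in $\mathcal C\times\HH^p$, where the product metric is hyperk\"ahler. Hence the product metric is an ambient metric for a conformal structure of signature $(4p+3,3)$ on $M=\cG/\R_+$, and it is hyperk\"ahler on $\tG_-$.

Suppose that $M$ were analytic. Then so would be $M_0=\pa\mathcal C/\R_+$, the fixed set of the conformal involution $v\mapsto-v$. The parallel tractors $I_a$ of $M_0$ would be analytic. So would be the fields $I_aX$, their leaf space $\Sigma$, and the forms $\alpha_a=h(I_aX,\nabla X)$. Modulo $\mathcal T^1$, the derivative $\nabla_\xi X$ is the Clifford product $\xi\cdot X$. It follows that the pull-back of $\sum\alpha_a^2$ by a local section over $\Sigma$ represents $[g_\Sigma]$. Thus $[g_\Sigma]$ would be analytic, a contradiction. This completes the proof of Theorem \ref{main}. \qed

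\begin{rem}
Suppose that $\wt g$ is hyperk\"ahler on one side and that $M$ is conformally flat on a non-empty open set. By Proposition \ref{continuation}(a), $\wt g$ is flat on an open set. By Lemma \ref{analytic} it is flat on the whole side, so $M$ is conformally flat. Consequently, a connected smooth quaternionic contact manifold as in Theorem \ref{qc} which is flat on an open set is flat. For $p=q=0$, a conformal 3-manifold which is flat on an open set, but not everywhere, gives an example for which $\wt g$ cannot be chosen hyperk\"ahler on either side.
\end{rem}

\end{document}
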